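\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title[Approximation of Ihara's zeta function in the whole plane]
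{Ihara's zeta function for amenable periodic graphs and its approximation in the whole complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C25, 11M41, 46L10; Secondary 05C50, 31A05, 43A07}
\keywords{Periodic graphs, Ihara zeta function, Fuglede--Kadison determinant, Brown measure, non-backtracking operator, amenable groups}

\begin{abstract}
The modulus of the Ihara zeta function of a periodic graph extends to the whole complex plane as the inverse of a Fuglede--Kadison determinant. For an amenable group action, we prove that this extension is the limit almost everywhere of the normalized zeta functions of a suitable F\o lner exhaustion, unless the graph is a tree. Moreover, the inverse poles of these functions equidistribute according to the Brown measure of the non-backtracking operator. Convergence was previously known in a disc around the origin. For regular graphs of degree at least three every exhaustion is suitable, and an example shows that this is false in general.
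\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The zeta function $Z_K(u)$ of a finite graph $K$ is an Euler product over the prime cycles of $K$. By the work of Ihara \cite{Ihara}, Hashimoto \cite{Hashi} and Bass \cite{Bass}, it is a rational function, whose poles are the inverses of the nonzero eigenvalues of the non-backtracking operator $T_K$. Clair and Mokhtari-Sharghi \cite{ClMS1} attached a zeta function $Z_{X,\G}$ to an infinite graph $X$ with an action of a group $\G$. Grigorchuk and \.Zuk \cite{GrZu} asked how to recover it from finite graphs when $\G$ is amenable or residually finite.

Let $\G$ act freely with finite quotient, let $\cf_0$ be a set of representatives for the orbits of vertices, and let $d$ be the maximal degree. For amenable $\G$, Guido, Isola and Lapidus \cite{GIL} proved that $Z_{K_n}(u)^{|\cf_0|/|K_n|}\to Z_{X,\G}(u)$ along amenable exhaustions, for $|u|<(d+\sqrt{d^2+2(d-1)})^{-1}$. Lenz, Pogorzelski and Schmidt \cite{LPS} extended the convergence to all Benjamini--Schramm approximations, again in a disc around the origin. For towers of finite quotients of a $(q+1)$-regular graph, it holds in a slit disc of radius $q^{-1/2}$ \cite{ClMS2}. All these results concern regions that are free of poles. On the other hand, $|Z_{X,\G}(u)|$ is the inverse of the Fuglede--Kadison determinant $\Det_\G(I-uT)$, which makes sense for every $u\in\bc$.

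The aim of this paper is to remove the restriction on $u$. We prove in Theorem \ref{thm:main} that, if $\G$ is amenable and $X$ is not a tree, there is a F\o lner exhaustion $(K_n)$ of $X$ such that
\begin{equation}\label{eq:goal}
\frac{|\cf_0|}{|K_n|}\log|Z_{K_n}(u)|\longrightarrow-\log\Det_\G(I-uT)\qquad\text{in }\Lloc(\bc).
\end{equation}
Equivalently, the eigenvalue distribution of $T_{K_n}$ converges to the Brown measure \cite{Brown} of $T$. For trees no such exhaustion exists.

Three further results show to what extent the exhaustion has to be chosen. Along an arbitrary approximating sequence, \eqref{eq:goal} holds in the whole component of the origin in the set where the limit is harmonic, and it holds in $\bc$ if $X$ is regular of degree at least three (Theorem \ref{thm:every}). However, there is a graph, with a fundamental domain, for which \eqref{eq:goal} fails along every exhaustion by translates of that domain, which is the kind of exhaustion used in \cite{GIL} (Example \ref{ex:counter}). Finally, for any group, any approximating sequence can be made to satisfy \eqref{eq:goal} by adding a vanishing proportion of vertices (Theorem \ref{thm:sofic}). This covers the residually finite and the sofic case.

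One inequality in \eqref{eq:goal} is standard; it was recently applied to non-backtracking spectra by McKenzie \cite{McK}. The other is obstructed by small singular values, which are also responsible for Kammeyer's counterexample \cite{Kam} to the determinant approximation conjecture. Li and Thom \cite{LiTh} proved the approximation of determinants along F\o lner sets for positive operators, and \'Sniady \cite{Sniady} showed that Brown measures can be recovered by adding Gaussian noise. Our operators are not positive, and we may only choose a subgraph. We use instead the fact that the matrices in Bass' formula are complex symmetric. By a theorem of Gurvits \cite{Gurvits}, such a matrix has a large \emph{principal} minor whenever it has a large minor, and principal minors can be detected by attaching small graphs to single vertices. The mechanism of Example \ref{ex:counter} goes back to Schmidt and Spitzer \cite{ScSp}. It is known in physics as the reciprocal skin effect \cite{Hof}, and its sensitivity to impurities was observed numerically in \cite{ZYS}.

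Section \ref{sec:prelim} fixes the notation and reduces \eqref{eq:goal} to lower bounds at countably many points. Section \ref{sec:every} treats arbitrary sequences. In Section \ref{sec:det} we estimate a determinant which takes all boundary conditions into account, and in Section \ref{sec:pendant} we realize it by pendant graphs. Sections \ref{sec:one} and \ref{sec:two} carry out such a realization inside $X$, for graphs with one and two ends respectively. The approximation theorem is proved in Section \ref{sec:main}.

\section{Preliminary results}\label{sec:prelim}

We follow the conventions of \cite{GIL}. A graph $K$ has vertex set $VK$ and set of oriented edges $EK$; loops and multiple edges are allowed, and a path is \emph{proper} if it has no backtracking. Finite graphs need not be connected. We write $|K|:=|VK|$ and $\chi(K):=|VK|-|EK|/2$. Let $A_K$ be the adjacency operator, $Q_K$ the multiplication by $\deg-1$, and
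$$\D_K(u):=I-uA_K+u^2Q_K .$$
For finite $K$ one has, by \cite{Bass} and \cite{Bartholdi},
\begin{gather}
Z_K(u)^{-1}=\det(I-uT_K)=(1-u^2)^{-\chi(K)}\det\D_K(u),\label{eq:bass}\\
(1-u^2)\D_K(u)^{-1}(x,x)=\sum_{C}u^{|C|}\qquad(|u|\text{ small}),\label{eq:paths}
\end{gather}
where $C$ runs over the proper paths from $x$ to $x$, the empty path included.

For a matrix $M$, we denote by $M_{U,W}$ the submatrix with rows in $U$ and columns in $W$, and we set $M_U:=M_{U,U}$. The matrix $\D_K(u)$ is symmetric. Its principal minors are integer polynomials with constant term $1$, so they do not vanish when $u$ is transcendental.

Suppose that $K$ is the union of two finite graphs $H$ and $L$ with no common edge, and let $U:=VH\cap VL$. Then $\D_K=\D_H+\D_L-(1-u^2)P_U$, where $P_U$ is the projection onto $\ell^2(U)$. Let $\D_L':=(\D_L)_{VL\setminus U}$, and let $\Sigma_L+(1-u^2)I$ be the Schur complement of $\D_L'$ in $\D_L$. For transcendental $u$ we obtain the gluing formula
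\begin{equation}\label{eq:glue}
\det\D_K=\det\D_H\,\det\D_L'\,\det(I+\Sigma_LS),\qquad S:=(\D_H^{-1})_U .
\end{equation}

Throughout, $X$ is an infinite connected graph on which $\G$ acts freely, without inversions and with finite quotient. Let $\cf_0$ and $d$ be as in the Introduction, and $\D(u):=\D_X(u)$. The operators on $\ell^2(VX)$ commuting with $\G$ carry the normalized trace $\tau(B):=|\cf_0|^{-1}\sum_{x\in\cf_0}B(x,x)$. We set
$$\f_K(u):=\frac1{|K|}\log|\det\D_K(u)|,\qquad \Phi(u):=\tau(\log|\D(u)|)\in[-\infty,\infty),$$
where the kernel of $\D(u)$, if any, is included in the spectral integral. We define
$$|Z|_{X,\G}(u):=|1-u^2|^{\chi(X/\G)}\,e^{-|\cf_0|\Phi(u)}\qquad(u\ne\pm1).$$
By the determinant formula of \cite{ClMS1,GIL}, this is $|Z_{X,\G}(u)|$ for small $u$. For all $u\neq\pm1$ it equals $\Det_\G(I-uT)^{-1}$, where $T=T_X$. This follows from the block identities in \cite[Section 4]{GIL}, because the Fuglede--Kadison determinant is multiplicative on products and on triangular block matrices \cite{FuKa,HaSc}.

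\begin{Dfn}
$(i)$ An \emph{approximating sequence} for $X$ is a sequence of finite graphs $K_n$ of uniformly bounded degree with the following property: for every $r$, the law of the $r$-ball around a uniform vertex of $K_n$ converges to the law of the $r$-ball of $X$ around a uniform vertex of $\cf_0$.

$(ii)$ A \emph{F\o lner exhaustion} is an increasing sequence of finite subgraphs $K_n$, with union $X$, such that $o(|K_n|)$ vertices have smaller degree in $K_n$ than in $X$.

$(iii)$ An approximating sequence is \emph{faithful} if $\f_{K_n}\to\Phi$ in $\Lloc(\bc)$.
\end{Dfn}

For $H\subset VX$, let $\de H$ be the set of vertices of $H$ with a neighbour outside $H$. We also write $H$ for the induced subgraph. Since the map $\g x\mapsto\g y$ between two orbits moves vertices by a bounded distance, a finite set $H$ contains $|H|/|\cf_0|+O(|\de H|)$ vertices of each orbit. Hence a F\o lner exhaustion is an approximating sequence. If $\G$ is amenable, there are finite sets $F_n\uparrow VX$ with $|\de F_n|/|F_n|\to0$ \cite[Theorem 6.2]{GIL}.

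By \eqref{eq:bass}, an approximating sequence is faithful if and only if \eqref{eq:goal} holds. Substituting $\lambda=1/u$, this means that the logarithmic potentials of the eigenvalue distributions of the $T_{K_n}$ converge to the potential of the Brown measure of $T$. All these measures are supported in a fixed disc, so faithfulness is equivalent to their weak convergence.

\begin{Lemma}\label{lem:compact}
Let $(K_n)$ be an approximating sequence.

$(i)$ For every $u$, the distribution of the singular values of $\D_{K_n}(u)$ converges weakly to the distribution of $|\D(u)|$ with respect to $\tau$.

$(ii)$ The function $\Phi$ is subharmonic. Every subsequence of $(\f_{K_n})$ has a further subsequence converging in $\Lloc(\bc)$ to a subharmonic function $\f$, and along the latter $\limsup\f_{K_n}\le\f\le\Phi$ at every point.
\end{Lemma}

\begin{proof}
$(i)$ The operators are uniformly bounded, and the diagonal entries of $(\D_K^*\D_K)^j$ depend only on balls of bounded radius. So the moments converge.

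$(ii)$ For $\eta>0$, the functions $\frac1{2|K_n|}\log\det(\D_{K_n}^*\D_{K_n}+\eta)$ are subharmonic, since by the Cauchy--Binet formula the determinant is a sum of squared moduli of polynomials. They majorize $\f_{K_n}$. By $(i)$, they converge, locally boundedly, to the continuous function $\frac12\tau(\log(\D^*\D+\eta))$, which decreases to $\Phi$ as $\eta\downarrow0$. Thus $\Phi$ is subharmonic and $\limsup\f_{K_n}\le\Phi$. The $\f_{K_n}$ are subharmonic, locally uniformly bounded above, and vanish at $0$. By \cite[Theorem 4.1.9]{Hor}, a subsequence converges in $\Lloc$ to a subharmonic $\f$ with $\limsup\f_{K_n}\le\f$. Finally, $\f\le\Phi$ almost everywhere, hence everywhere.
\end{proof}

\begin{Lemma}\label{lem:test}
Let $\cg\subset\bc$ be a set of full measure on which $\Phi$ is finite. There are $u_1,u_2,\ldots\in\cg$ such that every approximating sequence with $\liminf_n\f_{K_n}(u_j)\ge\Phi(u_j)$ for all $j$ is faithful.
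\end{Lemma}

\begin{proof}
Choose the points $(u_j,\Phi(u_j))$ dense in the graph of $\Phi|_\cg$. A limit $\f$ as in Lemma \ref{lem:compact} satisfies $\f(u_j)\ge\Phi(u_j)$ for all $j$. Since $\f$ is upper semicontinuous, $\f\ge\Phi$ on $\cg$. Hence $\f=\Phi$ almost everywhere.
\end{proof}

\section{Arbitrary approximating sequences}\label{sec:every}

Let $\Omega$ be the largest open set on which $\Phi$ is harmonic. It contains every $u_0$ for which $\D(u_0)$ is invertible, because $\Phi(u)=\Phi(u_0)+\operatorname{Re}\tau(\log(\D(u_0)^{-1}\D(u)))$ near $u_0$ \cite{FuKa}. Let $\Omega_0$ be the component of $\Omega$ containing $0$. If all degrees are at least $3$, then $\Omega$ contains a neighbourhood of infinity, and we call the corresponding component $\Omega_\infty$.

\begin{Thm}[Arbitrary sequences]\label{thm:every}
Let $(K_n)$ be an approximating sequence.

$(i)$ $\f_{K_n}\to\Phi$ in $\Lloc(\Omega_0)$.

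$(ii)$ If all degrees of $X$ are at least $3$, then $\f_{K_n}\to\Phi$ in $\Lloc(\Omega_\infty)$.

$(iii)$ If $X$ is $(q+1)$-regular with $q\ge2$, then $(K_n)$ is faithful.
\end{Thm}

\begin{proof}
Let $\f$ be a limit as in Lemma \ref{lem:compact}. On a component of $\Omega$, the function $\f-\Phi$ is subharmonic and nonpositive, so it vanishes identically if it vanishes at one point. As $\f_{K_n}(0)=0=\Phi(0)$, this proves $(i)$.

For $(ii)$, it suffices to show that $\f_{K_n}(u)\to\Phi(u)$ for large $u$. Delete vertices of degree at most $1$ from $K_n$, one at a time, as long as possible. Call the result $K_n'$ and the set of deleted vertices $P$. Each step removes at most one geometric edge, so $\sum_{v\in P}\deg_{K_n}v\le2|P|$. Hence $|P|$ is at most three times the number of vertices of degree at most $2$ in $K_n$, which is $o(|K_n|)$. Thus $(K_n')$ is an approximating sequence, $Z_{K_n'}=Z_{K_n}$, and $\chi(K_n')-\chi(K_n)=o(|K_n|)$. Since $Q_{K_n'}\ge I$, the singular values of $\D_{K_n'}(u)$ are bounded away from $0$ for large $u$. The claim follows from Lemma \ref{lem:compact} $(i)$ and \eqref{eq:bass}.

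In case $(iii)$, $\D(u)$ is invertible off the circle $|u|=q^{-1/2}$ and the real segments $1/q\le|u|\le1$. So $\Omega_0\cup\Omega_\infty$ has full measure, and $\f=\Phi$ almost everywhere.
\end{proof}

\begin{rem}\label{rem:uniform}
Let $O\subset\Omega_0\setminus\{\pm1\}$ be a simply connected domain which contains $0$ and no pole of any $Z_{K_n}$. The $\f_{K_n}$ are harmonic on $O$ and so converge locally uniformly. Hence $Z_{K_n}^{|\cf_0|/|K_n|}$ converges locally uniformly on $O$ to the analytic continuation of $Z_{X,\G}$. For subgraphs $K_n$ this applies to the disc $|u|<1/(d-1)$, which contains the disc of \cite{GIL}. If moreover $X$ is $(q+1)$-regular, it applies to the disc $|u|<q^{-1/2}$ with the real points $|u|\ge1/q$ removed. Indeed, as in \cite{KoSu}, a unit vector in $\ker\D_{K_n}(u)$ gives $1-au+bu^2=0$ with $a,b$ real and $b\le q$, so non-real poles have $|u|^2\ge1/q$.
\end{rem}

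\begin{exmp}\label{ex:counter}
Take the vertices $(j,i)\in\bz\times\bz/3\bz$. Join $(j,i)$ to $(j+1,i)$ by an edge, and to $(j+1,i+1)$ by a path of length two through a new vertex. The group $\G=\bz$ acts on the resulting graph $X$ by translation of $j$, with $|\cf_0|=6$. The part $F$ of $X$ between $j=0$ and $j=1$ is a cycle of length nine and a fundamental domain. We claim that \emph{no F\o lner exhaustion by unions of translates of $F$ is faithful}.

Set $c:=1+2u^2+3u^4$ and $b_w:=u(1+u^2)+u^2w$, for $w^3=1$. Take the Fourier transform and eliminate the vertices of degree two, whose diagonal entries are $1+u^2$. This gives
$$6\Phi(u)=\sum_{w^3=1}\int_0^{2\pi}\log|c-b_we^{it}-b_{\bar w}e^{-it}|\,\frac{dt}{2\pi}.$$
In the same way, the union $Y_n$ of $n$ consecutive translates of $F$ satisfies
$$\det\D_{Y_n}(u)=(1+u^2)^{-3}\prod_{w^3=1}\det J_n(w).$$
Here $J_n(w)$ is the tridiagonal matrix of size $n+1$ with off-diagonal entries $-b_w$ and $-b_{\bar w}$, whose diagonal entries are $c$, except for $1+u^2+u^4$ at the two ends.

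Let $u_0$ be a zero of $c$. It is not real and $|u_0|=3^{-1/4}$, so $u_0+1/u_0$ is not real. Therefore, at $u_0$, we have $b_1\ne0$, and $|b_w|\ne|b_{\bar w}|$ for $w\neq1$. It follows that
$$6\Phi(u_0)=\sum_w\log\max(|b_w|,|b_{\bar w}|)>\sum_w\log|b_wb_{\bar w}|^{1/2}.$$
Let $\eta>0$, and let $D$ be a small disc centred at $u_0$ on which $|c|\le\eta$. The three-term recurrence for tridiagonal determinants gives $|\det J_n(w)|\le C(\eta+|b_wb_{\bar w}|^{1/2})^n$ on $D$. An exhaustion $(K_n)$ by translates of $F$ consists of $o(|K_n|)$ disjoint pieces of the form $Y_r$. So, if $\eta$ and $D$ are small enough, there is $\delta>0$ such that $\f_{K_n}\le\Phi(u_0)-\delta$ on $D$ for large $n$. The mean of $\Phi$ over $D$ is at least $\Phi(u_0)$, and the claim follows.
\end{exmp}

\section{The boundary determinant}\label{sec:det}

For a finite graph $H$, a set $U\subset VH$ and a transcendental number $u$, define
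$$\cd(H,U;u):=|\det\D_H(u)|\,\det(I+S^*S)^{1/2},\qquad S:=(\D_H(u)^{-1})_U .$$
Note that $\det(I+S^*S)$ is the sum of the squared moduli of all minors of $S$, the empty minor being $1$. We prove three estimates for this quantity.

The first rests on the theorem of Gurvits \cite{Gurvits}. It states that, if $B_1,\dots,B_k$ are positive semidefinite $k\times k$ matrices of trace $1$ with sum $I$, then the coefficient of $y_1\cdots y_k$ in $\det(\sum y_iB_i)$ is at least $k!/k^k$.

\begin{Lemma}\label{lem:minors}
Every complex symmetric $k\times k$ matrix $S$ satisfies
$$\sum_{W\subset\{1,\dots,k\}}|\det S_W|^2\ge e^{-k}\det(I+S^*S).$$
\end{Lemma}

\begin{proof}
Let $M:=I+S^*S$ and $B_i:=M^{-1/2}(e_ie_i^*+S^*e_ie_i^*S)M^{-1/2}$, so that $\sum B_i=I$. By symmetry, $I+SS^*$ is the transpose of $M$. Hence
$$\Tr B_i=(M^{-1})_{ii}+(SM^{-1}S^*)_{ii}=(M^{-1})_{ii}+1-((I+SS^*)^{-1})_{ii}=1 .$$
With $Y:=\diag(y_i)$, the Cauchy--Binet formula gives
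$$\det M\,\det\Big(\sum y_iB_i\Big)=\det(Y+S^*YS)=\sum_{|U|=|W|}|\det S_{U,W}|^2\prod_{i\in U}y_i\prod_{i\notin W}y_i .$$
The monomial $y_1\cdots y_k$ arises exactly for $U=W$, and $k!/k^k\ge e^{-k}$.
\end{proof}

We shall use Jensen's inequality in the following form. Let $B\ge0$ be a bounded operator, $P$ a projection of finite rank, and $B_P$ the compression of $B$ to the range of $P$. For convex $g:[0,\infty)\to(-\infty,\infty]$,
\begin{equation}\label{eq:jensen}
\Tr g(B_P)\le\Tr(Pg(B)P).
\end{equation}
To see this, apply the scalar inequality to the spectral measures of $B$ at the vectors of an orthonormal eigenbasis of $B_P$.

\begin{Lemma}\label{lem:drop}
Let $S$ be a complex symmetric matrix, and let $w_i\ge0$ be the diagonal entries of $\log(I+S^*S)$. For every set of indices $U$,
$$\log\det(I+S_U^*S_U)\ge\log\det(I+S^*S)-2\sum_{i\notin U}w_i .$$
\end{Lemma}

\begin{proof}
Let $M:=I+S^*S$ and $M':=I+S^*P_US\le M$. Schur complements are monotone, so $\det M'/\det M'_U\le\det M/\det M_U$. The matrices $P_US$ and $SP_U$ are transposes of each other, so $\det M'=\det M_U$. Since $M'_U=I+S_U^*S_U$, we get $\det(I+S_U^*S_U)\ge(\det M_U)^2/\det M$. Now $\log\det M=\sum_iw_i$, and $\log\det M_U\ge\sum_{i\in U}w_i$ by \eqref{eq:jensen}.
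\end{proof}

\begin{Lemma}\label{lem:folner}
Let $H_n\subset VX$ be finite sets with $|\de H_n|/|H_n|\to0$, and let $u$ be transcendental with $\Phi(u)>-\infty$. Then
$$\liminf_n\frac1{|H_n|}\log\cd(H_n,\de H_n;u)\ge\Phi(u).$$
\end{Lemma}

\begin{proof}
Write $H=H_n$, $H^\circ:=H\setminus\de H$, $k:=|\de H|$ and $B:=\D(u)^*\D(u)$. Let $R$ be the submatrix of $\D_H^{-1}$ formed by the columns in $\de H$, and $S:=(\D_H^{-1})_{\de H}$. For $\psi$ supported in $H$, we have
\begin{equation}\label{eq:defect}
\|\D\psi-\D_H\psi\|\le C\|\psi|_{\de H}\|,
\end{equation}
with $C$ depending only on $u$ and $d$. In particular $B_{H^\circ}=(\D_H^*\D_H)_{H^\circ}$. Jacobi's identity for complementary minors and the symmetry of $\D_H^{-1}$ give
$$\det B_{H^\circ}=|\det\D_H|^2\det(R^*R).$$
For $a\in\ell^2(\de H)$, the vector $\psi=Ra$ satisfies $\D_H\psi=a$ and $\psi|_{\de H}=Sa$. So \eqref{eq:defect} yields $R^*BR\le C'(I+S^*S)$, with $C':=1+C^2$. If $P$ is the projection onto the range of $R$, then $\det(R^*BR)=\det(R^*R)\det B_P$. Altogether,
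$$\cd(H,\de H;u)^2\ge C'^{-k}\det B_{H^\circ}\,\det B_P .$$
For $\eta>0$, the function $g_\eta(t):=\max(0,\log(\eta/t))$ is convex and nonnegative, and $\log t\ge\log\eta-g_\eta(t)$. Applying \eqref{eq:jensen} to $-\log$ and to $g_\eta$, we obtain
$$2\log\cd(H,\de H;u)\ge\sum_{x\in H^\circ}(\log B)(x,x)-\sum_{x\in H}g_\eta(B)(x,x)+k\log(\eta/C').$$
The summands are finite and constant on orbits. After division by $|H|$, the right-hand side tends to $2\Phi(u)-\tau(g_\eta(B))$. Since $\Phi(u)>-\infty$, the last term tends to $0$ with $\eta$.
\end{proof}

\section{Pendant graphs}\label{sec:pendant}

An \emph{$m$-chain} is a sequence $L_0\subset\dots\subset L_m$ of finite connected graphs with strictly increasing first Betti numbers, together with a root $p\in VL_0$.

\begin{Lemma}\label{lem:pendant}
Fix transcendental numbers $u_1,\dots,u_m$ and finitely many $m$-chains. There is $c>0$ with the following property. Let $H$ be a finite graph and $U\subset VH$, and assign to each $x\in U$ one of the chains and an integer $\ell_x\ge1$. Then one can select for each $x$ a member of its chain so that
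$$|\det\D_K(u_j)|\ge c^{\sum_x\ell_x}\,\cd(H,U;u_j),\qquad j=1,\dots,m,$$
where $K$ is obtained from $H$ by joining each $x$, through a new path of length $\ell_x$, to the root of a new copy of the selected graph.
\end{Lemma}

\begin{proof}
For a chain $(L_i)$, let $\rho_i(u)$ be the generating function of the nonempty proper paths from $p$ to $p$ in $L_i$. Each $L_{i+1}$ contains such a path which is not in $L_i$. By \eqref{eq:paths}, the $\rho_i$ are therefore distinct elements of $\mathbb Q(u)$. So, at each $u_j$, the vectors $v_i:=\det\D_{L_i}\cdot(1,\rho_i)\in\bc^2$ are pairwise linearly independent.

Let $L$ be $L_i$ with a path of length $\ell$ from $p$ to a new vertex $x$. By \eqref{eq:bass} and \eqref{eq:paths}, $\det\D_L=\det\D_{L_i}$ and $(1-u^2)\D_L^{-1}(x,x)=1+u^{2\ell}\rho_i$. In the notation of \eqref{eq:glue}, with $x$ as the only common vertex, it follows that
$$(a,b):=(\det\D_L',\,\Sigma_L\det\D_L')=\theta_\ell v_i,\qquad \theta_\ell(s,t):=\Big(\frac{s+u^{2\ell}t}{1-u^2},\,-u^{2\ell}t\Big).$$
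Note that $\|\theta_\ell^{-1}\|\le C^\ell$ at each $u_j$. Hence there is $c_0>0$ such that, for each $j$ and each linear map $\Xi$ from $\bc^2$ to a Hilbert space,
\begin{equation}\label{eq:allbutone}
\|\Xi\,\theta_\ell v_i\|\ge c_0^{\,\ell}\,\|\Xi\|_{HS}\quad\text{for all }i\text{ with at most one exception}.
\end{equation}
Let $(a_x,b_x)$ be the vector associated with the graph attached at $x$. By \eqref{eq:glue},
$$\frac{\det\D_K}{\det\D_H}=\sum_{W\subset U}\det S_W\prod_{x\in W}b_x\prod_{x\in U\setminus W}a_x .$$
For each $u_j$, this is a multilinear form in the vectors $(a_x,b_x)$. By Lemma \ref{lem:minors}, the Euclidean norm of its coefficients is at least $e^{-|U|/2}\det(I+S^*S)^{1/2}$.

Substitute the vectors one at a time. By \eqref{eq:allbutone}, for each $j$, at most one choice at $x$ multiplies the norm of the coefficients by less than $c_0^{\ell_x}$. There are $m+1$ choices, so one of them is good for all $j$. The lemma follows with $c=c_0e^{-1/2}$.
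\end{proof}

If the finite graphs are not required to lie inside $X$, this already suffices. The next theorem applies to every sofic group, since approximating sequences exist in that case \cite{LPS}.

\begin{Thm}[Correction of an approximating sequence]\label{thm:sofic}
Let $(K_n)$ be an approximating sequence. One can attach pendant graphs to $K_n$, with $o(|K_n|)$ vertices in total, so as to obtain a faithful approximating sequence.
\end{Thm}

\begin{proof}
Apply Lemma \ref{lem:test} to the set of transcendental points where $\Phi$ is finite. Fix $m$, an $m$-chain with degrees at most $3$, and $\delta\in(0,1/2)$. Let $N:=|K_n|$. By Lemma \ref{lem:compact} $(i)$, there is $\eta\in(0,1)$ such that, for large $n$ and $j\le m$, the number $r$ of singular values $s_i<\eta$ of $\D_{K_n}(u_j)$ is at most $\delta N$.

The $r$-th exterior power of $\D_{K_n}(u_j)^{-1}$ has norm $\prod_{s_i<\eta}s_i^{-1}$. So some $r\times r$ minor has modulus at least $\binom Nr^{-1}\prod_{s_i<\eta}s_i^{-1}$. Let $U$ consist of the row and column indices of these $m$ minors. Then $|U|\le2m\delta N$, and
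$$\cd(K_n,U;u_j)\ge\binom Nr^{-1}\prod_i\max(s_i,\eta)\ge\binom Nr^{-1}e^{N\Phi(u_j)-o(N)}.$$
Apply Lemma \ref{lem:pendant} with all $\ell_x=1$. It adds $O(\delta N)$ vertices, and the new graph $K_n'$ satisfies $\liminf_n\f_{K_n'}(u_j)\ge\Phi(u_j)-O(\delta\log(1/\delta))$ for $j\le m$. The implied constants depend on $m$ but not on $\delta$. Letting $m\to\infty$ and $\delta\to0$ slowly with $n$, we conclude by Lemma \ref{lem:test}.
\end{proof}

Inside $X$ there may be no room for a pendant graph at every boundary vertex. The following property is an adequate substitute.

\begin{Dfn}\label{def:adjust}
A sequence of finite sets $H_n\subset VX$ is \emph{adjustable} if each vertex lies in all but finitely many $H_n$, $|\de H_n|/|H_n|\to0$, and the following holds. For all transcendental $u_1,\dots,u_m$ and all $\eps>0$, there is $C$ such that each $H=H_n$ is contained in a subgraph $K$ of $X$ with $|K|\le|H|+C|\de H|$ and
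$$\log|\det\D_K(u_j)|\ge\log\cd(H,\de H;u_j)-C|\de H|-\eps\sum_{i=1}^m\log\det(I+S_i^*S_i)$$
for $j=1,\dots,m$, where $S_i:=(\D_H(u_i)^{-1})_{\de H}$.
\end{Dfn}

\section{Graphs with one end}\label{sec:one}

In this section $X$ has one end and is not a tree. We call a finite nonempty set $H\subset VX$ \emph{minimizing} if $|\de H'|\ge|\de H|$ for all finite $H'\supset H$. For a weight $w$, we write $w(U):=\sum_{x\in U}w(x)$.

\begin{Lemma}\label{lem:link}
Given $m\in\bn$ and $\eps\in(0,1)$, there are an $m$-chain $(L_i)$ in $X$, with root $p$, and $\ell\in\bn$ with the following property. Let $H$ be minimizing, $w:\de H\to[0,\infty)$, and $N:=\{v:0<\dist(v,H)\le\ell\}$. Then there is $U\subset\de H$ with $w(\de H\setminus U)\le\eps\,w(\de H)$, and there are $\g_x\in\G$ and simple paths $\pi_x$ from $x$ to $\g_xp$, for $x\in U$, such that

$(i)$ $\pi_x$ meets $\g_xL_m$ only in $\g_xp$;

$(ii)$ the graphs $\pi_x\cup\g_xL_m$ are pairwise disjoint, and their vertices other than the points of $U$ lie in $N$.
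\end{Lemma}

\begin{proof}
The graph $X$ contains infinitely many disjoint cycles. Choose a finite connected set $Y_0$ which meets every orbit and has first Betti number at least $m$. After adding the finite components of its complement, we may assume that this complement is connected. Let $p\notin Y_0$ be a neighbour of $Y_0$. Let $L_0$ be a spanning tree of $Y_0$ together with an edge to $p$, and add one more edge of $Y_0$ at a time to form $L_1,\dots,L_m$.

Fix an integer $M\ge2|Y_0|/\eps$. We construct finite sets $Y_0\subset Y_1\subset\dots\subset Y_M$, with connected complements, such that each \emph{collar} $Y_i\setminus Y_{i-1}$ is connected and contains all outer neighbours of $Y_{i-1}$. To obtain $Y_i$, add to $Y_{i-1}$ a finite connected subset of its complement containing those neighbours, and then the finite components of what remains. Let $R$ be the diameter of $Y_M$ in $X$, and choose $\ell\ge4R+2(d+1)^{2R}/\eps$.

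Given $H$, take a maximal family of disjoint translates $\g Y_M$ contained in $N$. For $\g$ in this family, call $\g Y_0$ a \emph{hole} and $\g p$ a \emph{port}. A path is \emph{admissible} if it starts in $\de H$, then stays in $N$, and avoids all holes. We claim that, for every $U'\subset\de H$,
\begin{equation}\label{eq:rank}
\text{there are at least }(1-\eps)|U'|\text{ disjoint admissible paths from }U'\text{ to ports.}
\end{equation}

By Menger's theorem, it suffices to show that $|C|\ge(1-\eps)|U'|$ for every set $C\subset\de H\cup N$ that meets all admissible paths from $U'$ to ports. Call a hole \emph{heavy} if $C$ meets each of its $M$ collars, and let $C^+$ be the union of $C$ and the heavy holes. There are at most $|C|/M$ heavy holes, so $|C^+|\le(1+\eps/2)|C|$. Let $W$ be the set of vertices of $N$ that can be reached by a path which starts in $U'$, then stays in $N$, and avoids $C^+$. Such a path may cross the holes that are not heavy.

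We show that every $v\in W$ with $2R<\dist(v,H)\le\ell-2R$ is within distance $2R$ of $C^+$. Suppose not. The ball of radius $2R$ around $v$ then lies in $N\setminus C^+$. Some translate of $Y_M$ contains $v$, and by maximality it meets a member $\g Y_M$ of the family, which therefore lies in this ball. So there is a path from $U'$ to $\g p$ which stays in $N$ after its first vertex and avoids $C^+$. Stop it at its first visit to $\g(Y_1\setminus Y_0)$, and continue to $\g p$ inside this collar. Any other hole that the path meets is not heavy, and so has a collar disjoint from $C$. Replace the part of the path between its first and last visits to that collar by a path inside the collar. After doing this for each such hole, we have an admissible path from $U'$ to a port which avoids $C$. This is a contradiction.

Consequently, $W$ has at most $(d+1)^{2R}|C^+|$ vertices in the above range of distances. So there is an integer $t\in(2R,\ell-2R]$ for which $W_t:=\{v\in W:\dist(v,H)=t\}$ has at most $\eps|C^+|/2$ elements. Let
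$$H':=H\cup\{v\in W\cup C^+:\dist(v,H)\le t\}.$$
By the definition of $W$, we have $\de H'\subset(\de H\setminus U')\cup C^+\cup W_t$. Since $H$ is minimizing, $|U'|\le|C^+|+|W_t|\le(1+\eps/2)^2|C|$. This proves \eqref{eq:rank}.

The subsets of $\de H$ that can be linked to ports by disjoint admissible paths are the independent sets of a matroid, a gammoid \cite[Section 2.4]{Oxley}. The greedy algorithm gives an independent set $U$ which contains a maximal independent subset of $\{w>s\}$ for every $s\ge0$. By \eqref{eq:rank},
$$w(U)=\int_0^\infty|U\cap\{w>s\}|\,ds\ge(1-\eps)\,w(\de H).$$
The paths linking $U$ to ports satisfy $(i)$ and $(ii)$.
\end{proof}

\begin{Prop}\label{prop:one}
If $\G$ is amenable, and $X$ has one end and is not a tree, then there is an adjustable sequence.
\end{Prop}

\begin{proof}
Take finite sets $F_n\uparrow VX$ with $|\de F_n|/|F_n|\to0$. Let $H_n$ have the smallest boundary among the finite sets containing $F_n$. Then $H_n$ is minimizing, and $|\de H_n|/|H_n|\le|\de F_n|/|F_n|$.

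Given $u_1,\dots,u_m$ and $\eps\in(0,1)$, apply Lemma \ref{lem:link} to $H=H_n$ with the weight $w(x):=\sum_i(\log(I+S_i^*S_i))(x,x)$. By Lemma \ref{lem:drop},
$$\log\cd(H,U;u_j)\ge\log\cd(H,\de H;u_j)-\eps\sum_i\log\det(I+S_i^*S_i).$$
Now apply Lemma \ref{lem:pendant} with $\ell_x:=|\pi_x|$. By $(i)$ and $(ii)$, the resulting graph $K$ is realized as a subgraph of $X$. Both $\sum\ell_x$ and $|K|-|H|$ are at most $|N|\le(d+1)^\ell|\de H|$.
\end{proof}

\section{Graphs with two ends}\label{sec:two}

When $X$ has two ends the boundary has bounded size, and we cannot afford to discard any part of it. We replace the pendant graphs by an argument with transfer matrices.

\begin{Prop}\label{prop:two}
If $X$ has two ends and is not a tree, then there is an adjustable sequence.
\end{Prop}

\begin{proof}
\emph{Step 1: disjoint lines.} The group $\G$ has an infinite cyclic subgroup $\langle\g\rangle$ of finite index \cite{Stallings}. We shall replace $\g$ by a positive power whenever convenient. Call $W\subset VX$ a \emph{left set} if, for each vertex $x$, we have $\g^{-n}x\in W$ and $\g^nx\notin W$ for all large $n$. Choose a left set with $\kappa:=|\de W|$ minimal, and put $W^\circ:=W\setminus\de W$. We may assume that $W\subset\g W^\circ$.

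Suppose that a finite set $C$ meets all paths from $\de W$ to $\g\de W$. Add to $W\cup C$ the vertices joined to $\de W$ by a path avoiding $C$. The result is a left set whose boundary lies in $C$, so $|C|\ge\kappa$. By Menger's theorem, there are $\kappa$ disjoint paths from $\de W$ to $\g\de W$. Their interior vertices lie in the \emph{slab} $\g W^\circ\setminus W$, and their translates form $\kappa$ disjoint two-sided infinite paths, which we call \emph{lines}. We may assume that $\g$ preserves each line.

Put $H_n:=\g^nW\setminus\g^{-n}W^\circ$. These finite sets exhaust $VX$. The boundary $\de H_n=\g^n\de W\cup\g^{-n}\de W$ has $k:=2\kappa$ vertices, from which the lines continue as $k$ disjoint rays outside $H_n$. We show that $(H_n)$ is adjustable, even without the term containing $\eps$.

Suppose that $\kappa=1$. Join a cycle of $X$ to the line by a path, and consider the far translates of this configuration. They show that the two rays enter two distinct components of $X\setminus H_n$, each of infinite first Betti number. Choose in each of them an $m$-chain rooted at the second vertex of the ray. Up to translation, these chains can be taken independent of $n$, and Lemma \ref{lem:pendant} gives the claim. From now on, $\kappa\ge2$.

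\emph{Step 2: transfer matrices.} For each line, fix a shortest path from it to the union of the other lines, and call this path a \emph{rung}. We may assume that the slab contains a translate of each rung. A \emph{letter} is either blank, or a rung together with a side, left or right. For a word $\omega=\omega_1\cdots\omega_b$, $b\ge1$, let $L_\omega$ consist of the first $b$ periods of all $k$ rays and, for each non-blank $\omega_t$, of that rung in the $t$-th slab beyond $H_n$ on that side. The graph $L_\omega$ meets $H_n$ in $\de H_n$, and its isomorphism type does not depend on $n$.

Fix a transcendental $u$, and consider the functions $\psi$ on $L=L_\omega$ with $\D_L\psi=0$ off $\de H_n$. Along a stretch of ray $i$ without rungs, $\psi(t)=p_iu^t+q_iu^{-t}$. The equation at the last vertex of the ray says that $q_i=0$ on the last stretch. Let $\ell_i$ be the number of edges in a period of ray $i$. Across a period with a blank letter, the coefficients $(p,q)\in\bc^k\oplus\bc^k$ at its beginning are obtained from those at its end by the matrix
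$$\Theta:=\diag(u^{-\ell_1},\dots,u^{-\ell_k};u^{\ell_1},\dots,u^{\ell_k}).$$
A rung of length $s$ contributes $(1-u^2)M\psi$ to the equations at its two endpoints, where
$$M:=\frac1{1-u^{2s}}\begin{pmatrix}u^{2s}&-u^s\\-u^s&u^{2s}\end{pmatrix}.$$
Measure $t$ on its two rays from these endpoints, which amounts to a diagonal change of coordinates $(p,q)\mapsto(Dp,D^{-1}q)$. Let $(p',q')$ and $(p,q)$ be the coefficients before and after the rung. The equations at the endpoints read $\psi=p+q=p'+q'$ and $\psi-q-p'+M\psi=0$, that is, $p'=p+M\psi$ and $q'=q-M\psi$. So the matrix of a non-blank letter $r$ is $(I+N_r)\Theta$, where $N_r$ involves only the two rays of $r$ and is given in these coordinates by
$$N_r=\begin{pmatrix}M&M\\-M&-M\end{pmatrix},\qquad N_r^2=0 .$$

Let $g_\omega(u)$ be the product of the matrices of the letters, and $\Lambda_0:=\{q=0\}$. The coefficients $(p,q)$ of the solutions at $\de H_n$ fill the space $g_\omega(u)\Lambda_0$. At a vertex of $\de H_n$ we have $\Sigma_L\psi=u^2\psi(0)-u\psi(1)=-(1-u^2)q_i$. Hence, in the coordinates $y:=p+q$ and $z:=(1-u^2)q$,
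\begin{equation}\label{eq:graph}
g_\omega(u)\Lambda_0=\{z=-\Sigma_Ly\}.
\end{equation}
The standard symplectic forms in $(p,q)$ and in $(y,z)$ are proportional, so they have the same Lagrangian subspaces.

\emph{Step 3: one point $u$.} The Zariski closure $G_u$ of the semigroup $\{g_\omega(u)\}$ is an algebraic group. We show that, for every Lagrangian subspace $\Lambda$, there is $g$ in the identity component $G_u^0$ with $g\Lambda_0\cap\Lambda=0$.

The Lie algebra $\mathfrak g$ of $G_u$ contains each $N_r$ and is invariant under conjugation by $\Theta$. This conjugation multiplies the $(i,i')$ entry of the lower left block by $u^{\ell_i+\ell_{i'}}$, that of the upper right block by $u^{-\ell_i-\ell_{i'}}$, and those of the diagonal blocks by $u^{\pm(\ell_i-\ell_{i'})}$. As $u$ is not a root of unity, $\mathfrak g$ contains each homogeneous component of $N_r$. Let $E^-(B)$ and $E^+(B)$ be the matrices whose only nonzero block is $B$, in the lower left and upper right position respectively. Then
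\begin{equation}\label{eq:triple}
[[E^-(B),E^+(B')],E^-(B)]=2E^-(BB'B).
\end{equation}
Consider a rung between rays $i$ and $i'$, in the coordinates adapted to it.

If $\ell_i=\ell_{i'}$, then $E^\pm(M)\in\mathfrak g$, so $E^-(M^3)\in\mathfrak g$ by \eqref{eq:triple}. The eigenvalues $-u^s/(1+u^s)$ and $u^s/(1-u^s)$ of $M$ are nonzero and have distinct squares. So $M$ and $M^3$ span the two spectral projections, and $E^-(\xi\xi^t)\in\mathfrak g$ for $\xi=e_i\pm e_{i'}$.

If $\ell_i>\ell_{i'}$, the components of degrees $\pm2\ell_i$ and $\ell_i+\ell_{i'}$ show that $\mathfrak g$ contains $E^\pm(e_ie_i^t)$ and $E^-(e_ie_{i'}^t+e_{i'}e_i^t)$. By \eqref{eq:triple}, it also contains $E^-(e_{i'}e_{i'}^t)$.

Returning to the original coordinates replaces $\xi$ by $D\xi$. In both cases, the span of the vectors $\xi$ with $E^-(\xi\xi^t)\in\mathfrak g$ contains $e_i$ and $e_{i'}$. Every ray carries a rung, so there is a basis $\xi_1,\dots,\xi_k$ of $\bc^k$ consisting of such vectors. Thus $G_u^0\Lambda_0$ contains $\{q=\sum t_r\xi_r\xi_r^tp\}$ for every $t\in\bc^k$. After a symplectic change of coordinates, these are the spaces $\{q=\diag(t)p\}$. Their closure contains the $2^k$ coordinate Lagrangian subspaces. One of the latter is transversal to $\Lambda$, as is classical; this also follows from Lemma \ref{lem:minors} by continuity. Since transversality is an open condition, the claim follows.

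\emph{Step 4: several points.} Let $u_1,\dots,u_m$ be transcendental, and let $G$ be the Zariski closure of the semigroup of the tuples $(g_\omega(u_1),\dots,g_\omega(u_m))$. It is an algebraic group, and the $j$-th projection maps $G^0$ onto $G_{u_j}^0$ \cite[1.4]{Borel}. Given Lagrangian subspaces $\Lambda_1,\dots,\Lambda_m$, each condition $g_j\Lambda_0\cap\Lambda_j=0$ defines a nonempty Zariski open subset of the irreducible variety $G^0$, by Step 3. Their intersection is nonempty and open in $G$. Hence there is one word $\omega$ with $g_\omega(u_j)\Lambda_0\cap\Lambda_j=0$ for all $j$.

For a Lagrangian subspace $\Lambda=\{(y,z)=(Ya,Za):a\in\bc^k\}$, put
$$f_{\omega,j}(\Lambda):=|\det\D'_{L_\omega}(u_j)|\,\frac{|\det(Z+\Sigma_{L_\omega}(u_j)Y)|}{\det(Y^*Y+Z^*Z)^{1/2}} .$$
This is a continuous function on the compact space of Lagrangian subspaces. By \eqref{eq:graph}, it is positive exactly when $\Lambda$ is transversal to $g_\omega(u_j)\Lambda_0$. By compactness, there are $c>0$ and a finite set of words such that every tuple $(\Lambda_j)$ satisfies $\min_jf_{\omega,j}(\Lambda_j)\ge c$ for one of these words. Take $\Lambda_j:=\{y=S_jz\}$, which is Lagrangian because $S_j$ is symmetric, and let $K:=H_n\cup L_\omega$. By \eqref{eq:glue},
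$$|\det\D_K(u_j)|=f_{\omega,j}(\Lambda_j)\,\cd(H_n,\de H_n;u_j)\ge c\,\cd(H_n,\de H_n;u_j),$$
and $|K|-|H_n|$ is bounded independently of $n$.
\end{proof}

\section{Approximation in the amenable case}\label{sec:main}

\begin{Thm}[Approximation in the whole plane]\label{thm:main}
Let $X$ be an infinite connected graph on which an amenable group $\G$ acts freely, without inversions and with finite quotient. Then $X$ has a faithful F\o lner exhaustion if and only if it is not a tree. In that case, there is a F\o lner exhaustion $(K_n)$ such that

$(i)$ $\displaystyle\frac{|\cf_0|}{|K_n|}\log|Z_{K_n}|\to\log|Z|_{X,\G}$ in $\Lloc(\bc)$;

$(ii)$ $\displaystyle|Z|_{X,\G}(u)=\lim_{n\to\infty}|Z_{K_n}(u)|^{|\cf_0|/|K_n|}$ for almost every $u\in\bc$;

$(iii)$ the eigenvalue distribution of $T_{K_n}$ converges weakly to the Brown measure of $T$.
\end{Thm}

\begin{proof}
Suppose that $X$ is not a tree. It is quasi-isometric to the infinite, finitely generated group $\G$. A group with infinitely many ends is not amenable, so $X$ has one or two ends \cite{Stallings}. By Propositions \ref{prop:one} and \ref{prop:two}, there is an adjustable sequence $(H_n)$.

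By Lemma \ref{lem:compact}, after passing to a subsequence, $\f_{H_n}$ converges almost everywhere to a finite limit. Let $\cg$ be the set of transcendental points where this happens and $\Phi$ is finite. For $u\in\cg$, the matrix $S=(\D_{H_n}^{-1})_{\de H_n}$ is a compression of $\D_{H_n}^{-1}$. Therefore
\begin{equation}\label{eq:apriori}
\log\det(I+S^*S)\le\log\det(I+\D_{H_n}^*\D_{H_n})-2|H_n|\f_{H_n}(u)\le C(u)|H_n|,
\end{equation}
with $C(u)$ independent of $n$.

Choose $u_1,u_2,\ldots\in\cg$ as in Lemma \ref{lem:test}. We construct $K_m$ by induction on $m$. Take $\eps>0$ with $\eps\sum_{i\le m}C(u_i)\le1/(2m)$. For each $n$, let $K\supset H_n$ be the subgraph given by Definition \ref{def:adjust} for $u_1,\dots,u_m$ and $\eps$. Then $|K|/|H_n|\to1$ as $n\to\infty$. By \eqref{eq:apriori} and Lemma \ref{lem:folner},
$$\liminf_n\f_K(u_j)\ge\Phi(u_j)-\frac1{2m},\qquad j\le m.$$
Only the vertices of $\de H_n\cup(VK\setminus H_n)$ can have smaller degree in $K$ than in $X$. Choose $n\ge m$ so large that these make up a proportion at most $1/m$ of $VK$, that $H_n\supset VK_{m-1}$, and that $\f_K(u_j)\ge\Phi(u_j)-1/m$ for $j\le m$. Set $K_m:=K$.

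Then $(K_m)$ is a F\o lner exhaustion, and it is faithful by Lemma \ref{lem:test}. As noted in Section \ref{sec:prelim}, this gives $(i)$ and $(iii)$. Passing to a subsequence gives $(ii)$.

Suppose now that $X$ is a tree. Then $\G$ is free and amenable, so $\G\cong\bz$, and $X$ is a line, of some period $\ell\ge1$, with finite trees attached. The operator $T$ is block triangular, with two bilateral shifts and with nilpotent blocks on the diagonal. Hence $|Z|_{X,\G}(u)=\max(1,|u|)^{-2\ell}$, whereas $Z_K=1$ for every finite subgraph $K$.
\end{proof}

\begin{rem}
For the graph of Example \ref{ex:counter}, the theorem provides a faithful exhaustion, while the exhaustions by translates of $F$ are not faithful. So the limiting distribution of the poles is not determined by the Benjamini--Schramm limit. Moreover, the requirement in \cite{GIL} that the $K_n$ be unions of translates of a given fundamental domain cannot be kept in Theorem \ref{thm:main}. The proof gives no rate of convergence, and we do not know whether the $K_n$ can always be taken to be induced subgraphs.
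\end{rem}

\end{document}
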